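\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\HS}{\mathrm{HS}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{conj}[prop]{Conjecture}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{On products of three conjugates in finite simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{20D06, 20D40, 20G40}
\keywords{Conjugacy, product decomposition, quasirandomness, simple group}

\begin{abstract}
We prove that there is an absolute constant $\delta>0$ with the following property. If $G$ is a finite simple group which is neither alternating nor symplectic in characteristic two, and $A,B,C$ are subsets with $|A||B||C|\ge|G|^{3-\delta}$, then $G=AB^gC^h$ for some $g,h\in G$. Both exceptions are necessary: symplectic groups of large rank in characteristic two need exactly four factors, and large alternating groups need at least five. This determines the families of simple groups in which a growth conjecture of Gill, Pyber, Short and Szab\'o holds with three conjugates.
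\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the following conjecture of Gill, Pyber, Short and Szab\'o \cite[Conjecture 1.6]{gpss}. Simple groups are nonabelian throughout, and $S^g$ means $g^{-1}Sg$.

\begin{conj}\label{c: skew}
There are constants $\varepsilon>0$ and $b\in\mathbb N$ such that, for every nonempty subset $S$ of a finite simple group $G$, either $|SS^g|\ge|S|^{1+\varepsilon}$ for some $g\in G$, or $G$ is a product of $b$ conjugates of $S$.
\end{conj}

For groups of Lie type of bounded rank they proved this with $b=3$ and with $\varepsilon$ depending on the rank \cite[Theorem 1.4]{gpss}. They observed that $b=2$ is impossible, and suggested that $b=3$ might work in general.

The conjecture itself is now a theorem of Gill, Lifshitz, Pyber and Szab\'o \cite{glps}. Their paper and that of Lifshitz \cite{lif} together also prove the conjecture of Liebeck, Nikolov and Shalev \cite{lns} that $G$ is a product of $O(\log|G|/\log|S|)$ conjugates of $S$. The value of $b$ is governed by the sets of size $|G|^{1-o(1)}$, which have no room to grow. For such sets it is shown in \cite{glps} that six conjugates suffice in groups of Lie type, and boundedly many in alternating groups.

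Three factors were known to suffice under additional hypotheses. By the quasirandomness argument of Gowers \cite{gowers,np,bnp}, $ABC=G$ whenever $|A||B||C|\ge|G|^{3-\delta}$, but here $\delta$ must tend to zero as the rank grows. An absolute $\delta$ is available for normal subsets of all finite simple groups, by a result which Dona \cite[Theorem 1.3]{dona} completed. Evra, Kindler and Lifshitz \cite[Corollary 1.7]{ekl} obtained $ABC=G$ for large \emph{global} subsets of $SL_n(q)$, that is, subsets which do not concentrate on cosets of stabilisers of vectors and covectors.

Our main result needs no bound on the rank and no hypothesis on the structure of the sets.

\begin{thm}\label{t: three}
There is an absolute constant $\delta>0$ such that the following holds. Let $G$ be a finite simple group which is not an alternating group and not a group $Sp_{2m}(2^f)$. If $A,B,C\subseteq G$ and $|A||B||C|\ge|G|^{3-\delta}$, then $G=AB^gC^h$ for some $g,h\in G$.
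\end{thm}

One more factor deals with the remaining groups of Lie type.

\begin{thm}\label{t: four}
There is an absolute constant $\delta>0$ such that, if $G=Sp_{2m}(2^f)$ is simple and $A_1,\dots,A_4\subseteq G$ satisfy $\prod_i|A_i|\ge|G|^{4-\delta}$, then $G=A_1^{g_1}A_2^{g_2}A_3^{g_3}A_4^{g_4}$ for some $g_i\in G$.
\end{thm}

Neither exception can be removed from Theorem~\ref{t: three}, even when the sets are subgroups.

\begin{thm}\label{t: lower}
\begin{enumerate}
\item For $q$ even and $m\ge3$, the group $Sp_{2m}(q)$ is not a product of three conjugates of $\Omega^+_{2m}(q)$, a subgroup of index $q^m(q^m+1)$.
\item For large $n$, the alternating group $A_n$ has a subgroup $H$ of index $e^{O(n\log\log n)}$ such that $A_n$ is not a product of four conjugates of $H$.
\end{enumerate}
\end{thm}

Together these results answer the question of \cite{gpss}.

\begin{thm}\label{t: b}
Conjecture~\ref{c: skew} holds with $b=3$ in a family of finite simple groups if and only if the degrees of the alternating groups in the family, and the ranks of the groups $Sp_{2m}(2^f)$ in the family, are bounded. For the family of all simple groups of Lie type the least possible value of $b$ is $4$. For the alternating groups $b\ge5$.
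\end{thm}

Theorem~\ref{t: lower} also shows that the constant in the conjecture of Liebeck, Nikolov and Shalev is at least $5$. We have not determined the least $b$ for alternating groups, and propose the following.

\begin{conj}
Conjecture~\ref{c: skew} holds with $b=5$ for all finite simple groups.
\end{conj}

The method of \cite{glps,lif} is to average over random conjugates, and we use it too. On its own it cannot prove Theorem~\ref{t: three}, because three random conjugates need not cover $G$ (Remark~\ref{r: random}). We first pass, as in \cite{kl,ekl}, to cosets of smaller classical groups in which the three sets are well spread. We move these three subgroups into orthogonal position, and randomise only inside them. The factorisations of a given element are then counted as triangles in a tripartite graph, which depends on the element (Section~\ref{s: three}).

The count is controlled by the Restriction theorem of Section~\ref{s: restriction}: the mean square of a matrix coefficient on a spread set is not much larger than its mean square on the group. We deduce this, through the Cayley transform, from an inequality of Evra, Kindler and Lifshitz for spaces of matrices. The remaining theorems are proved in Section~\ref{s: rest}.

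\section{Classical groups and their characters}\label{s: classical}

Until the end of Section~\ref{s: three}, $V$ is a space of dimension $n$ over $\Fq$ of one of four types.
\begin{itemize}
\item[(L)] $V$ carries no form.
\item[(U)] $q$ is a square and $V$ carries a nondegenerate hermitian form $\beta$.
\item[(S)] $q$ is odd and $V$ carries a nondegenerate alternating form $\beta$.
\item[(O)] $V$ carries a quadratic form $Q$ whose polar form $\beta$ is nondegenerate.
\end{itemize}
Let $I$ be the isometry group, acting on the left, and let $G=G(V)$ be $SL(V)$, $SU(V)$, $Sp(V)$ or $\Omega(V)$ respectively. We assume that $n$ is large. Implied constants are absolute, and $o(1)$ refers to $n\to\infty$, uniformly in $q$.

A \emph{frame} is a linearly independent tuple of vectors. In type (L) its entries may be taken from $V$ or from $V^*$. Its \emph{Gram data} are the values of $\beta$ and $Q$ on its entries, or in type (L) the pairings between its entries.

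A \emph{block} is a nondegenerate subspace $U$. In type (L) it is a subspace $U$ together with a chosen complement, which we denote by $U^\perp$. A block $U$ \emph{lies in} a block $N$ if $U\subseteq N$ and $N^\perp\subseteq U^\perp$. Blocks $U$ and $Z$ are \emph{orthogonal} if $U\subseteq Z^\perp$ and $Z\subseteq U^\perp$; then $U+Z$ is a block. We write $G_U$ for $G(U^\perp)$, acting trivially on $U$. This is the stabiliser in $G$ of a frame of length at most $2\dim U$, namely a basis of $U$ together, in type (L), with a basis of the annihilator of $U^\perp$.

\begin{lem}\label{l: witt}
Consider frames of length $j\le n/10$ and blocks of dimension at most $n/10$.
\begin{enumerate}
\item Each frame is fixed by $G_U$ for some block $U$ with $\dim U\le2j$. Any two blocks $U,W$ lie in a block of dimension at most $4(\dim U+\dim W)$.
\item Frames with the same Gram data lie in the same $G$-orbit. For any blocks $Z,N$ there is $g\in G$ such that $gZ$ is orthogonal to $N$.
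\item The $G$-orbit of a frame has size at least $q^{nj-2j^2}$.
\item If $\dim U=k$ then $|G:G_U|\le q^{2nk}$, and for $j\le n/20$ the group $G_U$ has at most $q^{kj+3j^2}$ orbits on $V^j$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is linear algebra. Part (2) follows from Witt's theorem \cite{taylor}, since the isometry group of the complement of a small block maps onto $I/G$.

For (3), choose a frame with the given Gram data one entry at a time. The first $i-1$ entries lie in a block $U$ of dimension at most $2(i-1)$. By (2) there is a valid next entry. Its component in $U^\perp$ may be replaced by any nonzero vector of the same norm, which gives at least $q^{n-2i}$ choices.

For (4), recall that $G_U$ is the stabiliser of a frame of length at most $2k$. By (2), the $G_U$-orbit of a tuple is determined by its component in $U^j$, and by the linear relations and Gram data of its component in $(U^\perp)^j$.
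\end{proof}

We use the same letter for a unitary representation and its character, and write $d_\tau$ for the degree of $\tau$. The following is due to Liebeck and Shalev \cite[Theorem 1.2]{ls}.

\begin{prop}\label{p: zeta}
Fix $s>0$. As the rank of a finite quasisimple classical group tends to infinity, the sum of $d_\tau^{-s}$ over its nontrivial irreducible characters tends to zero.
\end{prop}

Let $\Theta(g)=|\ker(g-1)|$ be the permutation character of $G$ on $V$, and also on $V^*$. In types (U) and (S) we need some standard facts about Weil characters \cite{ger}. They satisfy $|\omega|^2=\Theta$, and each Weil character of $G_U$ has a multiple which is the restriction of a Weil character of $G$. If $V_1$ is the complement of a hyperbolic plane containing the isotropic vector $e$, then the stabiliser of $e$ is $R\rtimes G(V_1)$ with $R$ a Heisenberg group. Each irreducible representation of $R$ which is nontrivial on $Z(R)$ extends to this stabiliser, and the extension affords a Weil character of $G(V_1)$.

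The next lemma is a crude form of the level theory of Guralnick, Larsen and Tiep, and its proof follows the induction in \cite[Section 3]{glt}.

\begin{lem}\label{l: level}
Let $\tau\ne1$ be an irreducible character of $G$ of degree $q^{tn}$, with $t\le n/120$. Then $\tau$ is a constituent of a character $\pi$ such that $\pi\bar\pi=\Theta^j$, where $1\le j\le51t$.
\end{lem}

\begin{proof}
Let $U$ be a block with $m=\dim U^\perp\ge9n/10$, and let $\theta\ne1$ be an irreducible character of $G_U$. We claim that $U$ lies in a block $U'$ with $\dim U'\le\dim U+4$ for which
\[
\langle\theta,\omega\theta'\rangle_{G_{U'}}>0\qquad\text{and}\qquad d_{\theta'}\le q^{-n/3}d_\theta .
\]
Here $\theta'$ is an irreducible character of $G_{U'}$, and $\omega$ is either trivial or a Weil character.

The stabiliser in $G_U$ of a nonzero singular vector of $U^\perp$ is $R\rtimes G(V_1)$, where $R$ is the unipotent radical and $\dim V_1$ is $m-1$ in type (L) and $m-2$ otherwise. Since $G_U$ is quasisimple, $Z(R)$ acts nontrivially in $\theta$.

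In types (U) and (S), Gallagher's theorem shows that $\theta|_{G(V_1)}$ contains $\omega\theta'$, with $\omega$ a Weil character of degree $q^{(m-2)/2}$. In types (L) and (O) the group $R$ is abelian, and its characters are indexed by $V_1$. Take a nonzero $v\in V_1$ whose character occurs in $\theta$. The orbit of $v$ under $G(V_1)$ has size at least $q^{m-4}$, so the corresponding eigenspace has dimension at most $q^{4-m}d_\theta$. This eigenspace is invariant under a group $G_{U'}\le G(V_1)$ fixing $v$, with $\dim U'\le\dim U+4$. Let $\theta'$ be one of its constituents. The claim follows.

Start from $U=0$ and $\theta=\tau$, and apply the claim repeatedly. After $s\le3t$ steps we reach the trivial character of some $G_U$, with $1\le k=\dim U\le4s\le n/10$. Hence $\langle\tau\bar\pi_0,1\rangle_{G_U}>0$, where $\pi_0$ is a product of at most $s$ Weil characters of $G$. The permutation character on $G/G_U$ is contained in $\Theta^{2k}$. By Frobenius reciprocity $\tau$ is a constituent of $\pi=\pi_0\Theta^{2k}$, and $\pi\bar\pi=\Theta^j$ with $j\le s+4k\le51t$.
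\end{proof}

\begin{lem}\label{l: mult}
If $\eta>0$ is sufficiently small and $\dim U\le\eta n$, then $\langle\tau,\tau\rangle_{G_U}\le d_\tau^{O(\sqrt\eta)}$ for every irreducible character $\tau$ of $G$.
\end{lem}

\begin{proof}
Let $d_\tau=q^{tn}>1$. If $t\le\sqrt\eta\,n$, then Lemmas~\ref{l: level} and~\ref{l: witt}(4) give
\[
\langle\tau,\tau\rangle_{G_U}\le\langle\Theta^j,1\rangle_{G_U}\le q^{\eta nj+3j^2}\le d_\tau^{O(\sqrt\eta)}.
\]
Otherwise $\langle\tau,\tau\rangle_{G_U}\le|G:G_U|\le q^{2\eta n^2}\le d_\tau^{2\sqrt\eta}$.
\end{proof}

\section{The Restriction theorem}\label{s: restriction}

Fix $0<\zeta\le1/100$, and assume that $n$ is large in terms of $\zeta$. We call $A\subseteq G$ \emph{$\zeta$-spread} if $|A|\ge q^{-\zeta^4n^2}|G|$ and
\[
\big|\{a\in A: av=w\}\big|\le q^{-(1-\zeta)nj}|A|
\]
for all frames $v,w$ of length $j\le\zeta^2n$. This is a variant of the globalness condition of \cite{ekl}. It is preserved by inversion and by translation on either side. For subsets of $G_U$ it is understood with $U^\perp$ in place of $V$.

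We shall meet two kinds of spread set. The first comes from the usual density increment argument.

\begin{lem}\label{l: increment}
Let $A\subseteq G$ with $|A|\ge q^{-\zeta^6n^2/10}|G|$. There are $g\in G$ and a block $U$ with $\dim U\le\zeta^5n$ such that $gA\cap G_U$ is $\zeta$-spread in $G_U$.
\end{lem}

\begin{proof}
Among all $g\in G$ and all blocks $U$ of dimension at most $n/10$, maximise
\[
q^{-\zeta n\dim U/10}\,|gA\cap G_U|/|G_U|.
\]
Let $\mu$ be the density of $A'=gA\cap G_U$ in $G_U$, and let $n'=\dim U^\perp$. Comparison with $U=0$ gives $\dim U\le\zeta^5n$ and $\mu\ge q^{-\zeta^6n^2/10}\ge q^{-\zeta^4n'^2}$.

Let $v$ be a frame of length $j\le\zeta^2n'$ in $U^\perp$. It is fixed by $G_{U+Y}$ for some block $Y$ in $U^\perp$ of dimension at most $2j$. The set $\{a\in G_U:av=w\}$ is a union of left cosets of $G_{U+Y}$, and by maximality $A'$ has density at most $q^{\zeta nj/5}\mu$ in each of them. By Lemma~\ref{l: witt}(3), the proportion of $A'$ in this set is at most $q^{\zeta nj/5-n'j+2j^2}\le q^{-(1-\zeta)n'j}$.
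\end{proof}

\begin{lem}\label{l: product}
If $Y_0,Y_1$ are orthogonal blocks of dimension at most $k\le\zeta^4n/2$, then $G_{Y_0}G_{Y_1}$ is $\zeta$-spread.
\end{lem}

\begin{proof}
The condition on the size follows from Lemma~\ref{l: witt}(4). Put $L_i=G_{Y_i}$. The proportion of elements of $L_0L_1$ which send $v$ to $w$ is
\[
p=\frac{|L_1v\cap L_0w|}{|L_1v|\,|L_0w|}.
\]
Regard frames as injective linear maps $\Fq^j\to V$. (In type (L), make the count below in $V$ and in $V^*$ and add the exponents.) Let $R_1=v^{-1}(Y_1)$ and $R_0=w^{-1}(Y_0)$ have dimensions $r_1$ and $r_0$. The projection of $v$ to $Y_1^\perp$ has rank $j-r_1$, so $|L_1v|\ge q^{(n-k)(j-r_1)-2j^2}$. The analogous bound holds for $L_0w$.

Let $y\in L_1v\cap L_0w$. Its components in $Y_1$ and $Y_0$ are those of $v$ and $w$ respectively. It maps $R_i$ into $Y_i$, so $R_0\cap R_1=0$, and its component in $(Y_0+Y_1)^\perp$ vanishes on $R_0\oplus R_1$. Thus there are at most $q^{n(j-r_0-r_1)}$ such $y$, and $p\le q^{-nj+2kj+4j^2}\le q^{-(1-\zeta)nj}$.
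\end{proof}

We write $\E_A$ for the average over $A$, and norms of functions are $L^2$-norms for the uniform probability measure. Let $\mathcal W_\tau$ be the space spanned by the matrix coefficients of an irreducible representation $\tau$.

\begin{thm}[Restriction theorem]\label{t: restriction}
If $A\subseteq G$ is $\zeta$-spread, then for every irreducible representation $\tau$ of $G$ and every $\varphi\in\mathcal W_\tau$,
\[
\E_A|\varphi|^2\le d_\tau^{O(\zeta)}\|\varphi\|^2.
\]
\end{thm}

The proof takes place in the additive group $M=\End(V)$. Its characters are the maps $T\mapsto\psi(\tr(YT))$ with $Y\in M$, where $\psi$ is a fixed nontrivial additive character of $\Fq$. Write $f^{=r}$ for the part of the Fourier expansion of $f$ in which $Y$ has rank $r$. We say that $f$ has \emph{degree at most $r$} if only ranks up to $r$ occur. For subspaces $P,P'\le V$ put
\[
M(P,P')=\{T\in M: TP=0,\ TV\subseteq P'\}.
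\]
A coset of this subspace is a \emph{restriction of order} $\dim P+\operatorname{codim}P'$. A function which is constant on these cosets has degree at most their order. We write $\mu$ for density in $M$.

Our main tool is the following inequality of Evra, Kindler and Lifshitz \cite[Theorem 1.14]{ekl}, which builds on work of Ellis, Kindler and Lifshitz \cite{ellis}.

\begin{prop}\label{p: ekl}
Suppose that $D\subseteq M$ has density at most $\alpha$ in every restriction of order $r$, and let $\ell\ge4$ be a power of $2$. Then
\[
\|1_D^{=r}\|^2\le q^{460r^2\ell}\,\alpha^{1-2/\ell}\mu(D).
\]
\end{prop}

\begin{lem}\label{l: matrix}
Let $1\le r\le\zeta^2n/4$ and $\alpha\ge q^{-2\zeta^4n^2}$. Suppose that $D\subseteq M$ has density at most $\alpha$ in every restriction of order at most $r$. If $\varphi$ has degree at most $r$, then
\[
\E_M\big(1_D|\varphi|^2\big)\le q^{O(\zeta)nr}\alpha\|\varphi\|^2.
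\]
\end{lem}

\begin{proof}
Choose a power of two $\ell$ with $\zeta^2n/2r<\ell\le\zeta^2n/r$, and put
\[
\Lambda=(r+1)q^{460r^2\ell}\alpha^{1-2/\ell}\le q^{O(\zeta)nr}\alpha .
\]
Proposition~\ref{p: ekl} applies to every subset $D'$ of $D$. So the part of $1_{D'}$ of degree at most $r$ has squared norm at most $\Lambda\mu(D')$.

We may assume that $\varphi$ is real and $\|\varphi\|=1$. For $t>0$ take $D'=D\cap\{\varphi>t\}$. Then $t\mu(D')\le\langle1_{D'},\varphi\rangle\le(\Lambda\mu(D'))^{1/2}$, so $\mu(D')\le\Lambda/t^2$. The same holds for $-\varphi$. There are at most $q^{2nr}$ matrices of rank at most $r$, so $|\varphi|\le q^{nr}$. Since also $\mu(D)\le\Lambda$,
\[
\E_M(1_D\varphi^2)\le\mu(D)+\int_1^{q^{nr}}2t\,\frac{2\Lambda}{t^2}\,dt\le\Lambda(1+4nr\log q).\qedhere
\]
\end{proof}

To pass from $M$ to $G$ we use the Cayley transform, in a form which is valid in all characteristics (compare Wall \cite{wall}). In type (L) put $\X=\g=M$. In the other types let $X^*$ be the adjoint of $X$, and put
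\[
\X=\{X\in M: X+X^*=1\},\qquad\g=\{Y\in M:Y+Y^*=0\}.
\]
In type (O) we impose the further conditions $\beta(Xv,v)=Q(v)$ and $\beta(Yv,v)=0$ for all $v$. Then $\X$ is a coset $X_0+\g$, and the order formulae give $|G|\ge q^{-O(1)}|\X|$.

Let $\X^\times$ consist of those $X\in\X$ for which $X$ and $X-1$ are invertible. Put $c(X)=1-X^{-1}$, so that $c(X)$ sends $Xy$ to $(X-1)y$. The identities
\begin{align*}
\beta((X-1)y,(X-1)z)-\beta(Xy,Xz)&=\beta((1-X-X^*)y,z),\\
Q((X-1)y)-Q(Xy)&=Q(y)-\beta(Xy,y)
\end{align*}
show that $c$ is a bijection from $\X^\times$ to the set of elements of $I$ which fix no nonzero vector. By the formulae of Rudvalis and Shinoda \cite[Section 2]{fs}, these make up a proportion of $I$ which is bounded away from zero. Thus
\begin{equation}\label{e: rs}
|I|=O(|\X^\times|).
\end{equation}

For a subspace $P$ of dimension $s$, let $\g_P=\{Y\in\g:YP=0\}$. Outside type (L), $\g_P$ is identified by $\beta$ with the space of skew-hermitian, symmetric or alternating forms on $V/P$, in types (U), (S) and (O) respectively. In all types, therefore,
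\begin{equation}\label{e: index}
q^{ns-s^2}\le|\g:\g_P|\le q^{ns}.
\end{equation}
Outside type (L), the additive map $T\mapsto T-T^*$ takes $M(P,P^\perp)$ onto $\g_P$. (In type (S) this uses that $q$ is odd.) Define $\kappa:M\to\X$ by $\kappa(T)=X_0+T-T^*$, or by $\kappa(T)=T$ in type (L). It carries the uniform measure on $M$ to that on $\X$.

\begin{lem}\label{l: transfer}
Let $A\subseteq G$ be $\zeta$-spread and let $1\le j\le\zeta^2n/8$. If $\varphi$ lies in the span of the matrix coefficients of $G$ on $\mathbb C[V^j]$, then $\E_A|\varphi|^2\le q^{O(\zeta)nj}\|\varphi\|^2$.
\end{lem}

\begin{proof}
We first extend $\varphi$ to $\X$. Let $\rho$ be the permutation representation of $I$ on $\mathbb C[V^j]$, with basis $(e_y)$. Choose one irreducible $G$-submodule for each constituent $\tau$ of $\Theta^j$. We can write $\varphi(g)=\tr(J\rho(g))$, where $J$ acts as an operator $J_\tau$ on each chosen submodule and vanishes on the orthogonal complement of their sum. Then $\|\varphi\|^2=\sum_\tau\|J_\tau\|_\HS^2/d_\tau$, where $\|\cdot\|_\HS$ is the Hilbert--Schmidt norm.

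For any operator $R$ we have $\tr(J\rho(g)R)=\sum_\tau\tr(R_\tau J_\tau\tau(g))$, with $R_\tau$ the compression of $R$ to the chosen submodule. So the mean square of this function on $G$ is at most $\|R\|_{\mathrm{op}}^2\|\varphi\|^2$. Applying this on each coset of $G$ gives
\begin{equation}\label{e: op}
\E_{h\in I}|\tr(J\rho(h)R)|^2\le\|R\|_{\mathrm{op}}^2\|\varphi\|^2 .
\end{equation}

For $X\in M$ let $S_X$ be the operator $e_y\mapsto e_{Xy}$, whose norm is $|\ker X|^{j/2}$. For $h\in I$ and $X\in\X$ define
\[
\varphi_h(X)=\tr\big(J\rho(h)S_{X-1}S_X^*\big)=\sum_{y\in V^j}\big\langle J\rho(h)e_{(X-1)y},e_{Xy}\big\rangle .
\]
If $X\in\X^\times$ and $hc(X)\in G$, then $\varphi_h(X)=\varphi(hc(X))$. Each term of the sum depends only on the restriction of $X$ to a subspace of dimension at most $j$. Hence $\varphi_h\circ\kappa$ has degree at most $r=2j$.

At most $q^{ns+2js}$ tuples in $V^{2j}$ span a space of dimension $s$. So for $\lambda\in\{0,1\}$, \eqref{e: index} gives
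\[
\E_{X\in\X}|\ker(X-\lambda)|^{2j}\le\sum_{s\le2j}q^{ns+2js}q^{-ns+s^2}\le q^{O(j^2)}.
\]
Combining this with \eqref{e: op} and the Cauchy--Schwarz inequality, we obtain
\begin{equation}\label{e: ext}
\E_{h\in I}\E_{X\in\X}|\varphi_h(X)|^2\le q^{O(j^2)}\|\varphi\|^2 .
\end{equation}

Now let $A_h=\{X\in\X^\times:hc(X)\in A\}$. We claim that $\kappa^{-1}(A_h)$ has density at most $\alpha=q^{\zeta nr}|A|/|\X|$ in every restriction of order at most $r$.

Outside type (L), a coset of $M(P_1,P_2)$ is a union of cosets of $M(P,P^\perp)$, where $P=P_1+P_2^\perp$ has dimension $i\le r$. Each of these maps uniformly onto a coset of $\g_P$. Let $y$ be a basis of $P$. The tuples $Xy$ and $h(X-1)y$ are constant on the coset of $\g_P$, and for $X\in A_h$ they are frames, the first of which is sent to the second by $hc(X)\in A$. So the coset contains at most $q^{-(1-\zeta)ni}|A|$ elements of $A_h$. Its size is at least $q^{-ni}|\X|$ by \eqref{e: index}, and the claim follows.

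In type (L), a restriction of order $i$ prescribes $Xy$ and $\xi X$ for a frame of length $i$ consisting of vectors $y$ and covectors $\xi$. Since $c(X)$ sends $Xy$ to $(X-1)y$ and $\xi(X-1)$ to $\xi X$, the same count applies.

We have $\alpha\ge q^{-2\zeta^4n^2}$, so Lemma~\ref{l: matrix} gives
\[
\sum_{X\in A_h}|\varphi_h(X)|^2\le q^{O(\zeta)nj}\,|A|\;\E_{X\in\X}|\varphi_h(X)|^2 .
\]
Sum over $h\in I$. The left side becomes $|\X^\times|\sum_{a\in A}|\varphi(a)|^2$, and the lemma follows from \eqref{e: rs} and \eqref{e: ext}.
\end{proof}

Not every representation of small degree occurs in $\Theta^j$ with $j$ small. We get round this by multiplying by a character.

\begin{proof}[Proof of Theorem~\ref{t: restriction}]
Let $d_\tau=q^{tn}>1$. If $t>\zeta^2n/500$, it is enough to note that $|G|/|A|\le q^{\zeta^4n^2}\le d_\tau^{500\zeta^2}$. Otherwise take $\pi$ and $j\le51t\le\zeta^2n/8$ from Lemma~\ref{l: level}. For $h\in G$ the function
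\[
\Phi_h(g)=\varphi(g)\overline{\pi(hg)}
\]
lies in the span of the matrix coefficients of $\pi\otimes\bar\pi\cong\mathbb C[V^j]$. Since $|\pi|^2=\Theta^j\ge1$, we have $|\Phi_h|\ge|\varphi|$ everywhere. Also $\E_h\|\Phi_h\|^2=\langle\Theta^j,1\rangle\|\varphi\|^2\le q^{3j^2}\|\varphi\|^2$. Apply Lemma~\ref{l: transfer} to $\Phi_h$ and average over $h$.
\end{proof}

\section{Proof of Theorem~\ref{t: three}}\label{s: three}

Groups of bounded rank are handled by the following form of Gowers' theorem \cite{gowers,np,bnp}.

\begin{prop}\label{p: gowers}
Let $k$ be the least degree of a nontrivial irreducible character of a finite group $G$. If $A,B,C\subseteq G$ and $|A||B||C|>|G|^3/k$, then $ABC=G$.
\end{prop}

For a simple group of Lie type of rank $r$ we have $|G|<k^{8r^2}$ \cite[Proposition 2.4]{gpss}. So the conclusion of Theorem~\ref{t: three} holds, for a suitable $\delta$, in any family of simple groups of Lie type of bounded rank, and in any finite family of simple groups. By the classification it remains to treat the central quotients of the groups $G(V)$ with $n$ large.

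Put $\varepsilon=1/100$. Fix $\zeta$ so small that the exponents in Theorem~\ref{t: restriction}, and in Lemma~\ref{l: mult} with $\eta=\zeta$, are at most $\varepsilon$. For a function $f$ on a finite group put $\hat f(\tau)=\E_gf(g)\tau(g^{-1})$. The component of $f$ in $\mathcal W_\tau$ is
\[
f_\tau(g)=d_\tau\tr(\hat f(\tau)\tau(g)),\qquad\text{and}\qquad\|f_\tau\|^2=d_\tau\|\hat f(\tau)\|_\HS^2 .
\]
Schur orthogonality gives, for operators $X$ and $Y$,
\begin{equation}\label{e: schur}
\E_h\|X\tau(h)Y\|_\HS^2=\|X\|_\HS^2\|Y\|_\HS^2/d_\tau .
\end{equation}
The \emph{density function} of $A\subseteq G$ is $f=(|G|/|A|)1_A$. If $A$ is $\zeta$-spread then $\|f_\tau\|^2\le\E_A|f_\tau|\le d_\tau^{\varepsilon/2}\|f_\tau\|$ by Theorem~\ref{t: restriction}. Hence
\begin{equation}\label{e: hs}
\|\hat f(\tau)\|_\HS^2\le d_\tau^{-1+\varepsilon}.
\end{equation}

Let $L=G_Y$ with $\dim Y\le\zeta n$. For a function $F$ on $L$ define a norm by
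\[
\|F\|_*^2=\sum_\sigma d_\sigma^{-1/4}\|F_\sigma\|^2,
\]
where $\sigma$ runs over the irreducible representations of $L$. This norm is translation invariant. Given an irreducible representation $\tau$ of $G$, let $m_\sigma$ be the multiplicity of $\sigma$ in $\tau|_L$. Let $\Delta$ be the operator on the space of $\tau$ which multiplies the $\sigma$-isotypic component by $d_\sigma$. By Lemma~\ref{l: mult} we have $\sum m_\sigma\le\sum m_\sigma^2\le d_\tau^\varepsilon$, so H\"older's inequality gives
\begin{equation}\label{e: trace}
\tr\Delta^{-s}=\sum_\sigma m_\sigma d_\sigma^{1-s}\le d_\tau^{1-s+\varepsilon}\qquad(0\le s\le1).
\end{equation}

The first lemma will be applied to the two outer factors. Its point is that a single translate works for all sets $S$ at once.

\begin{lem}\label{l: outer}
Let $A\subseteq G$ be $\zeta$-spread and let $L$ be as above. Some translate $Ah$ has a density function $f$ with the following property. Put $f^a(l)=f(al)$ for $a\in G$ and $l\in L$. Then
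\[
\E_{a\in S}\|f^a-1\|_*^2=o(1),
\]
uniformly over all $\zeta$-spread sets $S\subseteq G$ with $SL=S$.
\end{lem}

\begin{proof}
Let $f$ be the density function of $Ah$, and define $\varphi_\tau\in\mathcal W_\tau$ by
\[
\varphi_\tau(g)=d_\tau\tr\big(\Delta^{-1/8}\hat f(\tau)\tau(g)\big).
\]
If $P_\sigma$ is the projection on the $\sigma$-isotypic component, then the $\sigma$-component of $(f_\tau)^a$ is $l\mapsto d_\tau\tr(P_\sigma\hat f(\tau)\tau(al))$. It follows that $\|(f_\tau)^a\|_*^2=\E_{l\in L}|\varphi_\tau(al)|^2$. By the triangle inequality, the equation $SL=S$, and Theorem~\ref{t: restriction} applied to $S$,
\[
\Big(\E_{a\in S}\|f^a-1\|_*^2\Big)^{1/2}\le\sum_{\tau\ne1}\big(\E_S|\varphi_\tau|^2\big)^{1/2}\le\sum_{\tau\ne1}d_\tau^{\varepsilon/2}\|\varphi_\tau\| .
\]
The right side does not involve $S$. Translating by $h$ multiplies the Fourier coefficients on the left by $\tau(h^{-1})$. So \eqref{e: schur}, \eqref{e: hs} and \eqref{e: trace} give
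\[
\E_h\|\varphi_\tau\|^2\le d_\tau^{-1+\varepsilon}\tr\Delta^{-1/4}\le d_\tau^{-1/4+2\varepsilon}.
\]
The average of the right side over $h$ is therefore at most $\sum_{\tau\ne1}d_\tau^{-1/8+3\varepsilon/2}$, which is $o(1)$ by Proposition~\ref{p: zeta}.
\end{proof}

The second lemma is for the middle factor.

\begin{lem}\label{l: middle}
Let $B\subseteq G$ be $\zeta$-spread, and let $L_i=G_{Y_i}$ with $\dim Y_i\le\zeta n$ for $i=1,2$. Some translate $hBh'$ has a density function $f$ such that
\[
\Big|\E_{l_1\in L_1,\,l_2\in L_2}F_1(l_1)f(l_1^{-1}bl_2)F_2(l_2)-\E F_1\,\E F_2\Big|\le o(1)\|F_1\|_*\|F_2\|_*,
\]
uniformly over all $b\in G$ and all functions $F_i$ on $L_i$.
\end{lem}

\begin{proof}
Expand $f$. The trivial representation contributes $\E F_1\,\E F_2$. Any other $\tau$ contributes $d_\tau\tr(\hat f(\tau)T_1\tau(b)T_2)$, where
\[
T_1=\E_{l\in L_1}F_1(l)\tau(l^{-1}),\qquad T_2=\E_{l\in L_2}F_2(l)\tau(l).
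\]
Let $\Delta_i$ be the operator $\Delta$ belonging to $L_i$. It commutes with $T_i$, and
\[
\|\Delta_1^{3/8}T_1\|_\HS^2=\sum_\sigma m_\sigma d_\sigma^{-1/4}\|(F_1)_\sigma\|^2\le d_\tau^\varepsilon\|F_1\|_*^2 .
\]
The corresponding bound holds for $T_2$. So the contribution of $\tau$ has absolute value at most $\gamma_\tau\|F_1\|_*\|F_2\|_*$, where
\[
\gamma_\tau=d_\tau^{1+\varepsilon}\big\|\Delta_2^{-3/8}\hat f(\tau)\Delta_1^{-3/8}\big\|_\HS .
\]
This number does not involve $b$, $F_1$ or $F_2$. Two applications of \eqref{e: schur}, together with \eqref{e: hs} and \eqref{e: trace}, give
\[
\E_{h,h'}\gamma_\tau^2\le d_\tau^{2+2\varepsilon}\cdot d_\tau^{-1+\varepsilon}\cdot d_\tau^{-2}\,\tr\Delta_1^{-3/4}\,\tr\Delta_2^{-3/4}\le d_\tau^{-1/2+5\varepsilon}.
\]
By Proposition~\ref{p: zeta}, $\sum_{\tau\ne1}\gamma_\tau=o(1)$ for some $h$ and $h'$.
\end{proof}

We have now assembled everything needed for the main theorem.

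\begin{proof}[Proof of Theorem~\ref{t: three}]
Take $\delta\le\zeta^6/10$ and lift the sets to $G=G(V)$. Each of them has density at least $q^{-\delta n^2}$. A product of two-sided translates of $A,B,C$ is a two-sided translate of some $AB^gC^h$. We may therefore replace the three sets by subsets of two-sided translates whenever we wish.

By Lemma~\ref{l: increment} we may assume that $A$, $B$ and $C$ are $\zeta$-spread subsets of $G_U$, $G_Z$ and $G_W$, for blocks $U,Z,W$ of dimension at most $\zeta^5n$. After conjugating the sets we may assume that these blocks are pairwise orthogonal. Put
\[
L_1=G_{U+Z}\le G_U\cap G_Z,\qquad L_2=G_{Z+W}\le G_Z\cap G_W .
\]
Translate the sets inside their groups so that Lemma~\ref{l: outer} holds for $A$ and $L_1$ in $G_U$, Lemma~\ref{l: outer} holds for $C^{-1}$ and $L_2$ in $G_W$, and Lemma~\ref{l: middle} holds for $B$, $L_1$ and $L_2$ in $G_Z$. Let $f_A,f_B,f_C$ be the density functions in these groups. We show that $ABC=G$.

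Fix $x\in G$. We first factorise $x$ in $G_UG_ZG_W$ in a suitable way. Let $N$ be a block of dimension at most $8\zeta^5n$ in which both $W$ and $x^{-1}U$ lie. By Lemma~\ref{l: witt}(2), applied in $W^\perp$, there is $c_0\in G_W$ such that $Z'=c_0^{-1}Z$ is orthogonal to $N$. Then $xZ'$ is orthogonal to $xN$, and in particular to $U$. Let $z$ be the frame of $Z$ whose stabiliser is $G_Z$. The frames $z$ and $xc_0^{-1}z$ lie in $U^\perp$ and have the same Gram data, so $a_0z=xc_0^{-1}z$ for some $a_0\in G_U$. Thus $a_0Z=xZ'$, the element $b_0=a_0^{-1}xc_0^{-1}$ lies in $G_Z$, and $x=a_0b_0c_0$.

We have $G_N\le G_W$ and $xG_Nx^{-1}=G_{xN}\le G_U$. Hence every triple $(l,l_1,l_2)\in G_N\times L_1\times L_2$ gives a factorisation
\begin{equation}\label{e: triangle}
x=\big(xl^{-1}x^{-1}a_0l_1\big)\big(l_1^{-1}b_0l_2\big)\big(l_2^{-1}c_0l\big)
\end{equation}
with factors in $G_U$, $G_Z$ and $G_W$. Define functions on $L_1$ and $L_2$ by
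\[
F_{1,l}(l_1)=f_A(xl^{-1}x^{-1}a_0l_1),\qquad F_{2,l}(l_2)=f_C(l_2^{-1}c_0l),
\]
and consider the sets
\begin{align*}
S_1&=G_{xN}\,a_0L_1=G_{xN}\,G_{U+xZ'}\,a_0\subseteq G_U,\\
S_2&=G_N\,c_0^{-1}L_2=G_N\,G_{W+Z'}\,c_0^{-1}\subseteq G_W .
\end{align*}
The blocks $xN\cap U^\perp$ and $xZ'$ of $U^\perp$ are orthogonal, and so are the blocks $N\cap W^\perp$ and $Z'$ of $W^\perp$. By Lemma~\ref{l: product}, $S_1$ is $\zeta$-spread in $G_U$ and $S_2$ is $\zeta$-spread in $G_W$. Lemma~\ref{l: outer} and the translation invariance of $\|\cdot\|_*$ now give
\begin{equation}\label{e: close}
\E_{l\in G_N}\|F_{i,l}-1\|_*^2=o(1)\qquad(i=1,2).
\end{equation}

Note that $|\E F-1|\le\|F-1\|_*$ and $\|F\|_*\le1+\|F-1\|_*$ for every $F$. So Lemma~\ref{l: middle}, \eqref{e: close} and the Cauchy--Schwarz inequality yield
\[
\E_{l,l_1,l_2}\,F_{1,l}(l_1)\,f_B(l_1^{-1}b_0l_2)\,F_{2,l}(l_2)=1+o(1),
\]
uniformly in $x$. For large $n$ this average is positive. Hence for some triple the three factors in \eqref{e: triangle} lie in $A$, $B$ and $C$, and $x\in ABC$.
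\end{proof}

\section{Proofs of Theorems~\ref{t: four}, \ref{t: lower} and \ref{t: b}}\label{s: rest}

With four factors, random conjugates are enough. We need the following character bound \cite[Theorem 1.3]{glt}.

\begin{prop}\label{p: glt}
For every $\varepsilon>0$ there is $\gamma>0$ such that, if $G$ is a finite simple classical group and $|C_G(g)|\le|G|^{2\gamma}$, then $|\tau(g)|\le d_\tau^\varepsilon$ for all irreducible characters $\tau$ of $G$.
\end{prop}

The comparison of moments in the next proof is a device from the theory of lacunary series on compact groups; compare \cite{ftr}.

\begin{proof}[Proof of Theorem~\ref{t: four}]
By Proposition~\ref{p: gowers} we may assume that $m$ is large. Take $\gamma$ from Proposition~\ref{p: glt} with $\varepsilon=1/100$, and let $\delta\le\gamma/100$. The group $G$ has $|G|^{o(1)}$ conjugacy classes \cite{fg}. So the proportion of $g\in G$ with $|C_G(g)|>|G|^{2\gamma}$ is at most $|G|^{-\gamma}$.

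Let $\tau\ne1$ be irreducible of degree $d$. Put $y=\gamma\log|G|/(2\log d)$ and $p=\max(1,\lfloor y\rfloor)$. Then $\E_g|\tau(g)|^{2p}\le d^{2p\varepsilon}+1$, where $\tau(g)$ denotes the character value. This is clear if $p=1$, and otherwise it holds because $d^{2p}\le|G|^\gamma$.

Let $\Pi$ be the projection on the invariant vectors of $\tau^{\otimes p}\otimes\bar\tau^{\otimes p}$. For any unitary operator $J$,
\[
\E_g|\tr(J\tau(g^{-1}))|^{2p}=\tr\big((J^{\otimes p}\otimes\bar J^{\otimes p})\Pi\big)\le\tr\Pi\le d^{2p\varepsilon}+1 .
\]
Let $f_i$ be the density function of $A_i$, and write $\|\cdot\|_1$ for the trace norm. By H\"older's inequality, and since $2p\ge y$,
\[
\|\hat f_i(\tau)\|_1=\max_J\big|\E_{a\in A_i}\tr(J\tau(a^{-1}))\big|\le|G|^{\delta/2p}\cdot2d^\varepsilon\le2d^{\varepsilon+2\delta/\gamma}\le d^{1/10}.
\]
The last step holds because $d\to\infty$ as $m\to\infty$.

Choose $h_1,h_2,h_3\in G$ independently and uniformly. Let $f$ be $|G|$ times the distribution of $a_1h_1a_2h_2a_3h_3a_4$, with the $a_i$ independent and uniform in $A_i$. Then
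\[
\hat f(\tau)=\hat f_4(\tau)\tau(h_3^{-1})\hat f_3(\tau)\tau(h_2^{-1})\hat f_2(\tau)\tau(h_1^{-1})\hat f_1(\tau).
\]
Expand each $\hat f_i(\tau)$ in its singular value decomposition. Since $\E_h|\langle\tau(h)u,v\rangle|\le d^{-1/2}$ for unit vectors $u$ and $v$, the expectation of $\|\hat f(\tau)\|_1$ is at most $d^{-3/2+4/10}$. Now
\[
\max_x|f(x)-1|\le\sum_{\tau\ne1}d_\tau\|\hat f(\tau)\|_1,
\]
and the right side has expectation at most $\sum_{\tau\ne1}d_\tau^{-1/10}=o(1)$. So $f$ is everywhere positive for some $h_1,h_2,h_3$, and the theorem follows.
\end{proof}

For the lower bounds we use an elementary obstruction. Products of three conjugate subgroups are studied in detail in \cite{cglms}.

\begin{lem}\label{l: normaliser}
Suppose that $H\trianglelefteq K\le G$ and $G=HH_2H_3$, where $H_2$ and $H_3$ are conjugates of $H$. Then $H_2$ meets every coset of $H$ in $K$.
\end{lem}

\begin{proof}
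If $H_3=H^y$ then $G=HH_2y^{-1}H$. So for each $x\in K$ the coset $H_2y^{-1}$ meets $HxH=xH$. Taking $x=1$ shows that $H_2y^{-1}=H_2h$ for some $h\in H$. Hence $H_2$ meets $xH$ for all $x\in K$.
\end{proof}

\begin{remark}\label{r: random}
Let $G=Sp(V)$ with $q$ odd, and let $H=G_U$ and $H_2=G_Z$. If $G=HH_2H_3$, then by Lemma~\ref{l: normaliser} some isometry fixes $Z$ pointwise and acts as $-1$ on $U$. This forces $Z$ to be orthogonal to $U$, which is unlikely for random $Z$ when $\dim U$ is large. So the special position used in Section~\ref{s: three} cannot be avoided.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{t: lower}]
For (1), take $K=O^+_{2m}(q)$ and $H=\Omega^+_{2m}(q)$. The subgroup $H$ has index two in $K$, and consists of those $g\in K$ for which $g-1$ has even rank \cite[Chapter 11]{taylor}. This rank is invariant under conjugation in $Sp_{2m}(q)$. So no conjugate of $H$ meets $K\setminus H$, and Lemma~\ref{l: normaliser} applies.

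For (2), put $k=\lceil n/\log n\rceil$, $t=\lceil2\log^2n\rceil$ and $m=\lceil n/t\rceil$. Then $k^2>nm$ for large $n$. Let $H$ consist of the even permutations which fix $k$ given points, and preserve each part of a partition of the remaining points into $t$ parts of size at most $m$. Its index is at most $n^kt^n=e^{O(n\log\log n)}$.

Suppose that $A_n=H_1H_2H_3H_4$ with each $H_i$ conjugate to $H$. Let $I_1$ and $I_4$ be sets of $k$ points fixed by $H_1$ and $H_4$ respectively. Take an orbit $O$ of $H_3$ and an orbit $O'$ of $H_2$, and put $u=|O\cap I_4|$ and $v=|O'\cap I_1|$. Some $x\in A_n$ sends $\min(u,v)$ points of $O\cap I_4$ into $O'\cap I_1$. Write $x=h_1h_2h_3h_4$ with $h_i\in H_i$. For each of these points $p$ we have $h_3(p)=h_2^{-1}x(p)\in O\cap O'$. Since $u,v\le m$, it follows that
\[
|O\cap O'|\ge\min(u,v)\ge uv/m .
\]
Summing over all $O$ and $O'$ gives $n\ge k^2/m$, a contradiction.
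\end{proof}

Finally we deduce Theorem~\ref{t: b}. The treatment of smaller sets is the argument of \cite[Section 6]{gpss}.

\begin{proof}[Proof of Theorem~\ref{t: b}]
The subgroups in Theorem~\ref{t: lower} have order $|G|^{1-o(1)}$ as the rank or degree grows. For any fixed $\varepsilon>0$ they therefore fail the first alternative of Conjecture~\ref{c: skew}. This proves all the negative assertions.

Now consider a family in which the stated degrees and ranks are bounded, and put $b=3$; or consider all simple groups of Lie type, and put $b=4$. By Theorems~\ref{t: three} and~\ref{t: four} and the remarks after Proposition~\ref{p: gowers}, there is $\delta>0$ such that $G$ is a product of $b$ conjugates of $S$ whenever $|S|\ge|G|^{1-\delta}$.

The case $|S|=1$ is trivial, so suppose that $2\le|S|<|G|^{1-\delta}$. Let $K=\max_g|SS^g|/|S|$. By \cite[Theorem 1.2]{lif}, $G$ is a product of $N\le c\log|G|/\log|S|$ conjugates of $S$, with $c$ an absolute constant. By the Skew doubling lemma \cite[Lemma 6.1]{gpss}, any product of $N$ conjugates of $S$ has size at most $K^{14(N-1)}|S|$. Hence $K^{14N}\ge|G|^\delta$, and so $K\ge|S|^{\delta/14c}$.
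\end{proof}

\end{document}
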